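\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Main Theorem}
\numberwithin{equation}{section}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\B}{\mathscr B}
\newcommand{\cO}{\mathscr O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\bL}{\mathbf L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
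\newcommand{\cyl}{\mathrm{cyl}}

\begin{document}
\title[Zeta functions of arbitrary lattices]{Zeta functions of arbitrary lattices in PGL$_n$ over non-Archimedean local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kang and Yu expressed the unramified $L$-function of a torsion-free, type-preserving, cocompact lattice in $\PGL_n(F)$ as an alternating product of geodesic zeta functions. We prove an identity of this kind for every lattice in $\PGL_n(F)$. The $L$-function is replaced by the inverse determinant of the Hecke polynomial on a truncation of the quotient, and the closed $k$-geodesics are joined by closed $k$-dimensional flat cylinders running into the cusps. For lattices of inner type both sides converge as the truncation is removed. For congruence subgroups of general linear groups over function fields, we compute the limit as a finite product over automorphic resonances of the group and its Levi subgroups. This gives a closed formula for $\PGL_n(\mathbb F_q[t])$ for all $n$. Examples with $n=3$ show that neither the cylinders nor, for unitary lattices, the truncation can be omitted.
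\end{abstract}
\maketitle

\section{Introduction}

\noindent\textbf{The identity of Kang and Yu.}
Let $F$ be a non-Archimedean local field whose residue field has $q$ elements, and let $\B$ be the building of $\PGL_n(F)$, $n\ge2$. For a torsion-free, type-preserving, cocompact lattice $\Gamma$, Kang and Yu \cite{KY} proved that
\begin{equation}\label{eq:KY}
(1-u^n)^{\chi(\Gamma\backslash\B)}L(\Gamma,q^{(n-1)/2}u)
=\prod_{k=1}^{n-1}Z_k^\epsilon(u)^{(-1)^{k+1}}.
\end{equation}
Here $Z_k^\epsilon$ is a signed Euler product over primitive closed $k$-geodesics, which are straight strips of $k$-facets. The $L$-function is the inverse determinant of the Hecke polynomial
\begin{equation}\label{eq:H}
H(u)=\sum_{i=0}^n(-1)^iq^{i(i-1)/2}u^iA_i
\end{equation}
on the vertices of $\Gamma\backslash\B$. The case $n=2$ is due to Ihara \cite{Ih}, and the case $n=3$ to Kang and Li \cite{KL}.

\medskip
\noindent\textbf{The finite-volume problem.}
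In positive characteristic the most familiar lattices, such as $\PGL_n(\mathbb F_q[t])$, are not cocompact and have torsion. Their quotients are infinite and carry continuous spectrum. For trees, Deitmar and Kang \cite[Theorem~5.1]{DK} extended Ihara's identity to cuspidal lattices by defining the determinant as a limit of principal minors. In higher rank, Hong and Kwon computed the edge and chamber zeta functions of $\PGL_3(\mathbb F_q[t])$ \cite{HK1,HK2}. In \cite{HK1} they raised the problem of extending the zeta identity to infinite complexes. We know of no earlier identity of this kind for a non-cocompact lattice with $n\ge3$.

\medskip
\noindent\textbf{Closed cylinders.}
A $k$-geodesic is the product of a simplex and a line. The building also contains flat $k$-dimensional products of $c\ge2$ simplices and $\R^c$, which we call \emph{$k$-cylinders}. A cylinder is \emph{closed} if its stabilizer is virtually cyclic and translates it in a suitably generic direction (Section~\ref{s:zeta}). When $n=3$, it is an apartment rolled up into an infinite cylinder with both ends in the cusps. Closed cylinders do not exist if $n=2$ or if $\Gamma$ is cocompact. They are what must be added to \eqref{eq:KY}.

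\medskip
\noindent\textbf{Zeta functions and the main theorem.}
Reduction theory exhausts $\B$ by $\Gamma$-invariant open sets $\B_S$, $S\to\infty$, each bounded modulo $\Gamma$. Let $\bL_S(u)$ be the inverse of the principal minor of $H(u)$ on the vertices of $\Gamma\backslash\B_S$. Let $Z^\epsilon_{k,S}$ and $Z^{\cyl}_{k,S}$ be the products of $(1-\epsilon u^{l_A})^{-1}$ over the orbits of closed $k$-geodesics, respectively closed $k$-cylinders, that meet $\B_S$. Here $\epsilon$ is a sign and $l_A$ is the algebraic length. The facets give a finite product $E_S$. If $\Gamma$ preserves types, then $E_S=(1-u^n)^{\chi_c(\Gamma\backslash\B_S)}$, where $\chi_c$ is the Euler characteristic with compact supports.

We say that $\Gamma$ is \emph{of inner type} if it is cocompact, or $n=2$, or it is arithmetic in an inner form of $\PGL_n$. The remaining lattices come from isotropic unitary groups.

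\begin{theorem*}
Let $\Gamma$ be any lattice in $\PGL_n(F)$. For every $m$ and all sufficiently large $S$,
\[
E_S(u)\,\bL_S(u)\equiv\prod_{k=1}^{n-1}
\bigl(Z^\epsilon_{k,S}(u)\,Z^{\cyl}_{k,S}(u)\bigr)^{(-1)^{k+1}}
\pmod{u^{m+1}}.
\]
If $\Gamma$ is of inner type, then $E_S$, $\bL_S$, the alternating product over geodesics, and the alternating product over cylinders each converge in $\Z[[u]]$. The congruence then becomes an equality in the limit.
\end{theorem*}

This contains \eqref{eq:KY}, with a different proof, and the formula of \cite{DK} for lattices in $\PGL_2(F)$. Both departures from the form of \eqref{eq:KY} are necessary. For $\PGL_3(\mathbb F_q[t])$ the cylinder factor is $(1-q^2u^3)/(1-q^3u^3)$. For every lattice in $\PGL_3(F)$ that is not of inner type, $\bL_S$ diverges.

\medskip
\noindent\textbf{Congruence subgroups.}
For congruence subgroups of general linear groups over affine curves, we identify $\bL=\lim\bL_S$ spectrally. The solutions of $H(u)\varphi=0$ that are outgoing in every cusp form a finite-dimensional space. This space defines a polynomial divisible by the inverse $L$-function of the cuspidal spectrum. Theorem~\ref{thm:spectral} writes $\bL$ as an explicit finite product in the roots of these polynomials, for $\Gamma$ and its Levi subgroups. For $\Gamma=\PGL_n(\mathbb F_q[t])$ it gives
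\begin{equation}\label{eq:P1}
\bL(u)=\prod_{n_1+\dots+n_c=n}
\Bigl(1-q^{\binom n2+\binom{n_1}2+\dots+\binom{n_c}2}u^n\Bigr)^{(-1)^c},
\end{equation}
a product over all ordered partitions of $n$. We do not prove such a description for the other non-cocompact lattices.

\medskip
\noindent\textbf{The proof.}
We expand $\log\bL_S$ over conjugacy classes. The term of $\gamma$ is a relative Euler characteristic of the complex of $\gamma$-invariant chains of $\cO$-lattices. This complex contains the space of axes of $\gamma$, whose cells correspond to facets, geodesics and cylinders. The main step is to show that the inclusion is a homology equivalence relative to the cusps.

Several ideas are borrowed. The shape of the truncation is that of Arthur's trace formula. The flow into the cusps is a variant of the Borel--Serre geodesic action and of the argument of Quillen and Grayson \cite{Gr}. In the cocompact case, the computation by conjugacy classes is close to Drinfeld's evaluation of orbital integrals, treated with Kottwitz's Euler--Poincar\'e functions in \cite{La}. Section~\ref{s:cong} adapts the commutator proof of the Szeg\H{o}--Widom theorem \cite{Wi}. For resonances and scattering on cuspidal graphs, see \cite{APW,HK3}.

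\medskip
\noindent\textbf{Organization of the paper.}
Section~2 introduces tubes, which include facets, geodesics and cylinders. Section~3 constructs the truncations. Section~4 defines the zeta functions and states the theorem in effective form. Section~5 reduces it to a comparison theorem, proved in Section~6. Section~7 treats congruence subgroups, and Section~8 contains the examples.

\section{Norms and tubes}

We use the description of $\B$ by norms \cite{GI}, in which the flat objects to be counted become convex polyhedra.

\subsection{The building}
Let $\cO$ be the valuation ring of $F$, let $\pi$ be a uniformizer, and put $V=F^n$. A \emph{norm} is a function $\nu:V\to\R\cup\{\infty\}$, finite away from $0$, with $\nu(av)=\val(a)+\nu(v)$ and $\nu(v+w)\ge\min(\nu(v),\nu(w))$. Then $\B$ is the set of norms modulo additive constants, and $g\nu=\nu\circ g^{-1}$. We identify a lattice $L\subset V$ with the integer-valued norm for which $L=\{\nu\ge0\}$. The length of $L/L'$ is written $[L:L']$.

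The balls $\{\nu\ge t\}$ form a \emph{periodic chain}: a strictly decreasing sequence $(M_i)_{i\in\Z}$ of lattices, taken up to shift of the index, with $M_{i+k}=\pi M_i$. We call $k$ its period. The norms with this chain are parametrized by their values $a_i$ on $M_i\smallsetminus M_{i+1}$, subject to $a_i<a_{i+1}$ and $a_{i+k}=a_i+1$.

Let $W$ be a subquotient of $V$ with a fixed volume form. Put
\[
\deg_W\nu=\sum_j\nu(e_j)-\val\det(e_j),
\]
where $(e_j)$ is an orthogonal basis for the induced norm on $W$. This function is increasing in $\nu$, affine in the $a_i$, and additive in short exact sequences up to a constant. For $L'\subset L$ we have $\deg_VL-\deg_VL'=[L:L']$.

\subsection{Tubes}
A \emph{tube} $\cT$ consists of
\begin{itemize}
\item an ordered decomposition $V=V_1\oplus\dots\oplus V_c\oplus V_0$, with $c\ge1$ and $V_1,\dots,V_c$ nonzero;
\item a periodic chain $M^j$ in $V_j$, of period $k_j$, for $1\le j\le c$;
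\item a lattice $N$ in $V_0$.
\end{itemize}
Put $k=k(\cT)=k_1+\dots+k_c$. The norms $\nu_1\oplus\dots\oplus\nu_c\oplus N$, where $\nu_j$ has chain $M^j$, form an open convex polyhedron $|\cT|$ of dimension $k$, with coordinates $a^j_i$. We say that $\cT$ \emph{meets} a subset of $\B$ if the image of $|\cT|$ does.

There are three kinds of tubes. If $c=1$ and $V_0=0$, then $\cT$ is a $(k-1)$-facet. If $c=1$ and $V_0\ne0$, the lattices $M^1_i\oplus N$ are the successive vertices of a bi-infinite directed $k$-geodesic. By the normal form of \cite[Section~5.2]{KY}, every such geodesic arises in this way, from a tube that is unique up to $\pi^{\Z}$. If $c\ge2$, we call $\cT$ a \emph{$k$-cylinder}.

\section{Truncations}

From now on $\Gamma$ is a lattice in $\PGL_n(F)$. We isolate the three facts from reduction theory that the proof uses, and verify them for every $\Gamma$.

\subsection{Heights}
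A \emph{height} consists of subspaces $0\ne W_h\subset W'_h\ne V$ and a function on $\B$ of the form
\[
h=\deg_{W_h}-a_h\deg_{V/W'_h}+\text{constant},\qquad
a_h=\frac{\dim W_h}{\dim V/W_h'}.
\]
If $\nu\le\nu'$ and $e=\deg_V\nu'-\deg_V\nu$, then monotonicity and additivity of the degree give
\begin{equation}\label{eq:lip}
-ne\le h(\nu')-h(\nu)\le e.
\end{equation}
Equality holds on the right for lattices $L\subset L'$ with $L'=L+(L'\cap W_h)$.

Let $\cP$ be a $\Gamma$-invariant set of heights, and put $\beta=\max(0,\sup_{h\in\cP}h)$. We call $\cP$ a \emph{truncation of width $D$} if the following hold.
\begin{itemize}
\item[(T1)] For $x\in\B$ and $b\in\R$, only finitely many $h\in\cP$ have $h(x)\ge b$.
\item[(T2)] Each set $\{\beta\le b\}$ is compact modulo $\Gamma$.
\item[(T3)] If $h\ne h'$ in $\cP$ and $h(x),h'(x)\ge\beta(x)-D$, then one of $W_h,W_{h'}$ strictly contains the other.
\end{itemize}
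The truncated building is $\B_\cP=\{x: h(x)<0\text{ for all }h\in\cP\}$.

\subsection{Standard truncations}

\begin{proposition}\label{prop:trunc}
There are a $\Gamma$-invariant set of heights $\cP_0$ and $\Gamma$-invariant weights $1\le w_h\le n^2$ such that $\cP_S=\{h-Sw_h:h\in\cP_0\}$ is a truncation for large $S$, with width tending to infinity. If $\Gamma$ is of inner type, then $W_h=W'_h$ for all $h$.
\end{proposition}

We write $\B_S=\B_{\cP_S}$. By (T1), these sets exhaust $\B$.

\begin{proof}
If $\Gamma$ is cocompact, take $\cP_0=\emptyset$. Otherwise $F$ has positive characteristic. If $n=2$, the structure theorem of \cite{Lu} says that $\Gamma\backslash\B$ is a finite graph with finitely many rays attached, whose preimage is a disjoint union of closed horoballs. Write these horoballs as $\{h\ge0\}$ and take $w_h=1$. Then $\cP_S$ has width $S$.

Let $n\ge3$. By the arithmeticity theorem \cite[Chapter~IX]{Ma}, \cite{Ve}, there are a global function field $K$, a place $\infty$ with $K_\infty=F$, and an isotropic $K$-form $\mathbf G$ of $\PGL_n$, such that $\Gamma$ is commensurable with the group of points of $\mathbf G$ integral away from $\infty$. Since $\mathbf G$ is adjoint and $\Gamma$ commensurates a Zariski-dense subgroup of $\mathbf G(K)$, we have $\Gamma\subset\mathbf G(K)$. There are two cases.

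In the \emph{inner case}, $\mathbf G$ is the automorphism group of a central simple $K$-algebra $\cA$ with $\cA\otimes F=\End V$. A right ideal $I$ has $I\otimes F=\Hom(V,W_I)$ for a subspace $W_I$. Call $I$ admissible if $I\ne0,\cA$.

In the \emph{outer case}, $\mathbf G$ is the connected automorphism group of an algebra $\cA$ with an involution $*$ of the second kind. Here $\cA\otimes_KF=\End V\times\End V^\vee$ and $(a,b)^*=(b^t,a^t)$. For a right ideal $I$ put $I^\perp=\{a:I^*a=0\}$. Then
\[
I\otimes F=\Hom(V,W_I)\times\Hom\bigl(V^\vee,(V/W_{I^\perp})^\vee\bigr).
\]
Call $I$ admissible if $0\ne I\subset I^\perp$. In both cases put $r=r(I)=\dim W_I$. The admissible ideals correspond to the maximal $K$-parabolic subgroups.

Fix an order in $\cA$ away from $\infty$, and a norm $\nu_0$ on $V$. Given $\nu$, equip $\End V$ with $\nu\otimes\nu_0^\vee$ and $\End V^\vee$ with $\nu^\vee\otimes\nu_0$. This makes $\cA$ a vector bundle with a norm at $\infty$, and each $I$ a subbundle. Let $\delta_I(\nu)$ be $\deg I-\frac rn\deg\cA$, divided by $n\deg\infty$. It is independent of $\nu_0$, and $\delta_0=\delta_\cA=0$. Up to a constant, $\delta_I$ equals
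\[
\deg_{W_I}-\tfrac rn\deg_V\quad\text{(inner case)},\qquad
\deg_{W_I}-\deg_{V/W_{I^\perp}}\quad\text{(outer case)}.
\]
For $g\in\Gamma$, the difference $\delta_{gI}(gx)-\delta_I(x)$ is a constant, bounded independently of $I$. It vanishes on the finite-index subgroup preserving the order. Averaging over cosets makes the $\delta_I$ equivariant under $\Gamma$ and changes them by bounded constants. Hence, for some $C$,
\begin{equation}\label{eq:super}
\delta_I+\delta_J\le\delta_{I+J}+\delta_{I\cap J}+C,\qquad
|\delta_{I^\perp}-\delta_I|\le C.
\end{equation}
The first inequality is the usual one for degrees of subbundles. The second, in the outer case, is duality for the trace form of $a^*b$: the orthogonal of $I$ is $I^\perp$, the norm at $\infty$ is self-dual, and the order is commensurable with its dual.

For admissible $I$, put $h=\frac n{n-r}\delta_I$ and $w_h=r$ in the inner case, and $h=\delta_I$ and $w_h=r(n-r)$ in the outer case. Property (T1) is the finiteness of the set of subbundles of degree bounded below.

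For (T2) we use Harder's reduction theory \cite{Ha}, in the form of \cite[Section~12]{BKW}. Every point has a minimal $K$-parabolic subgroup whose simple-root coordinates at that point exceed a fixed constant. The points for which these coordinates are also bounded above form a set bounded modulo $\Gamma$. Up to bounded constants, the $\delta_I$ attached to this parabolic subgroup are positive combinations of these coordinates. This gives (T2).

For (T3), fix $x$. Let $p$ be a quadratic polynomial with leading coefficient at most $-S/n$, such that $\delta_I(x)\le p(r(I))$ for all right ideals. If $I,J$ are not nested, then
\[
p(r(I))+p(r(J))-p(r(I+J))-p(r(I\cap J))\ge 2S/n.
\]
So by \eqref{eq:super}, for large $S$ the ideals with $\delta_I(x)\ge p(r(I))-S/2n$ are nested.

Let $\beta$ refer to $\cP_S$. In the inner case take $p(r)=(n-r)(Sr+\beta(x))/n$; this gives width $S/2n$. In the outer case take $p(r)=Sr(n-r)+b$ with $b$ minimal. If $I$ attains the bound, then $I^\perp$ attains it up to $C$, so the two are nested. The smaller one is admissible or zero, whence $b\le\beta(x)+C$. This gives width $S/2n-C$.
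\end{proof}

\section{Zeta functions on truncated quotients}\label{s:zeta}

We now define the two sides of the identity. Let $\tG$ be the preimage of $\Gamma$ in $\GL(V)/\cO^\times$, and write $|\gamma|=\val\det\gamma$. The group $\tG$ acts on norms, lattices and tubes, and the stabilizer of a lattice is finite. Fix a truncation $\cP$.

\subsection{The truncated $L$-function}
Let $X$ be the set of $\tG$-orbits of lattices, and let $Y\subset X$ be the finite set of orbits lying in $\B_\cP$. The operator $A_i$ sends a function $f$ on $X$ to $L\mapsto\sum f(L')$, summed over $\pi L\subset L'\subset L$ with $[L:L']=i$. We write $H|_Y$ for the principal submatrix of \eqref{eq:H} on $Y$, and put
\[
\bL_\cP(u)=\det(H(u)|_Y)^{-1}.
\]
If $\Gamma$ is cocompact and $\cP=\emptyset$, the Satake isomorphism gives $\bL_\cP(u)=L(\Gamma,q^{(n-1)/2}u)$, as in \cite[Section~7.1]{KY}.

\subsection{Closed tubes}
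An element $\gamma$ of the stabilizer $\tG_\cT$ satisfies $\gamma M^j_i=M^j_{i+l_j}$ for some integers $l_j$. Its eigenvalues on $V_j$ then have valuation $l_j/k_j$, and those on $V_0$ have valuation $0$. The homomorphism $\tG_\cT\to\Z^c$, $\gamma\mapsto(l_j)$, has finite kernel. We call $\cT$ \emph{closed} if the image is generated by one vector $(l_j)$ with
\[
l_1/k_1>\dots>l_c/k_c>0.
\]
If $\gamma_0$ maps to this generator, put
\[
l_A(\cT)=|\gamma_0|,\qquad \epsilon(\cT)=(-1)^{\sum_j(k_j+1)l_j}.
\]
Every facet is closed, since it is stabilized by $\pi$. For the same reason a closed cylinder has $V_0\ne0$, and so $2\le k\le n-1$. In the setting of \cite{KY}, the orbits of closed geodesic tubes are the primitive closed $k$-geodesics, with the same $l_A$ and $\epsilon$.

Only finitely many orbits of closed tubes of given length meet $\B_\cP$. Indeed, let $\nu\in|\cT|$ lie over $\B_\cP$ and put $L=\{\nu\ge0\}$. Then $\gamma_0L\subset L$ with $[L:\gamma_0L]=l_A$, so by (T2) the pair $(L,\gamma_0)$ lies in one of finitely many orbits. The element $\gamma_0$ determines the $V_j$, the chain $M^j$ contains $L\cap V_j$, and $N=L\cap V_0$.

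Define $Z^\epsilon_{k,\cP}$ and $Z^{\cyl}_{k,\cP}$ as the product
\[
\prod_{[\cT]}\bigl(1-\epsilon(\cT)u^{l_A(\cT)}\bigr)^{-1}
\]
over the $\tG$-orbits of closed $k$-geodesics, respectively closed $k$-cylinders, meeting $\B_\cP$. No weights occur, even if $\Gamma$ has torsion. Finally put
\[
E_\cP(u)=\prod_{[\sigma]}\bigl(1-\epsilon(\sigma)u^{l_A(\sigma)}\bigr)^{(-1)^{\dim\sigma}},
\]
over the orbits of facets meeting $\B_\cP$. If $\Gamma$ preserves types, we can take $\gamma_0=\pi$ for every facet. Each $\sigma\cap\B_\cP$ is open and convex in $\sigma$, so in that case $E_\cP=(1-u^n)^{\chi_c(\Gamma\backslash\B_\cP)}$. A subscript $S$ refers to $\cP_S$.

\subsection{The identity}
Together with Proposition~\ref{prop:trunc}, the next statement gives the Main Theorem.

\begin{theorem}\label{main}
Let $\Gamma$ be a lattice in $\PGL_n(F)$.
\begin{itemize}
\item[(i)] If $\cP$ has width at least $10nm$, then
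\[
E_\cP\,\bL_\cP\equiv\prod_{k=1}^{n-1}
\bigl(Z^\epsilon_{k,\cP}Z^{\cyl}_{k,\cP}\bigr)^{(-1)^{k+1}}\pmod{u^{m+1}}.
\]
\item[(ii)] If $\Gamma$ is of inner type, then each coefficient of
\[
E_S,\quad \bL_S,\quad \prod_k(Z^\epsilon_{k,S})^{(-1)^{k+1}},\quad
\prod_k(Z^{\cyl}_{k,S})^{(-1)^{k+1}}
\]
is constant for large $S$.
\item[(iii)] If $\Gamma$ is cocompact, there are no closed cylinders.
\end{itemize}
\end{theorem}

\section{Proof of the Main Theorem}

We write the logarithm of each side as a sum of Euler characteristics indexed by conjugacy classes. Suppose that a group $\Lambda$ acts with finite stabilizers on a polyhedral complex $\cK$, with finitely many orbits of cells outside an invariant subcomplex $\cK^+$. We put
\[
\chi(\cK,\cK^+)=\sum_{[\sigma]}\frac{(-1)^{\dim\sigma}}{|\Lambda_\sigma|},
\]
summed over those orbits.

\subsection{Invariant chains}
Call $\gamma\in\tG$ \emph{positive} if $\gamma L\subsetneq L$ for some lattice $L$. Let $\cK_\gamma$ be the simplicial complex whose vertices are the $\gamma^\Z$-orbits of such lattices, and whose simplices are the nonempty totally ordered sets $\sigma$ of lattices with $\gamma\sigma=\sigma$. It is locally finite, of dimension less than $|\gamma|$. Let $\cK_\gamma^+$ be the full subcomplex on the vertices outside $\B_\cP$. The group $\Lambda=Z_{\tG}(\gamma)/\gamma^\Z$ acts on this pair as above.

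\begin{proposition}\label{prop:chains}
We have $\log\bL_\cP=\sum_{[\gamma]}\chi(\cK_\gamma,\cK_\gamma^+)u^{|\gamma|}$, summed over the positive conjugacy classes. In each degree, only finitely many classes have $\cK_\gamma\ne\cK_\gamma^+$.
\end{proposition}

\begin{proof}
The last assertion holds because $Y$ and the stabilizers of lattices are finite. Put
\[
(\zeta f)(L)=\sum_{L'\subset L}u^{[L:L']}f(L').
\]
M\"obius inversion gives Tamagawa's identity $\zeta=H^{-1}$ \cite{Ta}. Fix $m$. If $X'\supset Y$ is a sufficiently large finite set, the geometric series shows that $(\zeta|_{X'})^{-1}|_Y\equiv H|_Y$ modulo $u^{m+1}$. By Jacobi's formula for complementary minors,
\[
\bL_\cP\equiv\det(\zeta|_{X'})/\det(\zeta|_{X'\smallsetminus Y}).
\]
Hence $\log\bL_\cP=\sum_r(-1)^{r-1}w_r/r$, where $w_r$ is the total weight of the closed $r$-step walks of the matrix $\zeta-1$ that visit $Y$.

By the orbit--stabilizer formula, $w_r$ is the sum of $u^{|\gamma|}/|\mathrm{Stab}|$ over the $\tG$-orbits of tuples
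\[
(\gamma;\ L_0\supsetneq L_1\supsetneq\dots\supsetneq L_r=\gamma L_0)
\]
with some $L_i$ in $\B_\cP$. Such a tuple is an $(r-1)$-simplex $\sigma$ of $\cK_\gamma$, not in $\cK_\gamma^+$, with a chosen member $L_0$. There are $r$ choices of $L_0$ modulo $\gamma^\Z$, and together they have weight $r/|\Lambda_\sigma|$.
\end{proof}

\subsection{The space of axes}
Fix a positive $\gamma$ with $|\gamma|\le m$. Put $R=2nm$, and assume that $\cP$ has width $5R$. Decompose $V=V_1\oplus\dots\oplus V_c\oplus V_0$ so that the eigenvalues of $\gamma$ on $V_j$ have valuation $s_j$, with $s_1>\dots>s_c>s_0=0$. Put $V_+=V_1\oplus\dots\oplus V_c$.

By Hensel's lemma the projection onto $V_0$ lies in $\cO[\gamma]$. So a lattice with $\gamma L\subset L$ splits as $(L\cap V_+)\oplus N$ with $\gamma N=N$. The lattice $N$ is constant on simplices, and therefore $\cK_\gamma=\bigsqcup_N\cK_N$.

A \emph{filtration} is a decreasing, left-continuous family of lattices $(\Phi_t)_{t\in\R}$ with $\Phi_{t+1}=\gamma\Phi_t$. Its shifts are $\Phi[s]_t=\Phi_{t-s}$. The points of $\cK_\gamma$ are the filtrations modulo shifts: the barycentric coordinates are the lengths of the intervals on which $\Phi$ is constant.

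Call a norm $\nu=\nu_1\oplus\dots\oplus\nu_c\oplus N$ \emph{axial} if $\gamma N=N$ and $\gamma\nu_j=\nu_j-s_j$ for all $j$. It lies on the axis $\nu^t=\bigoplus(\nu_j-s_jt)\oplus N$. It determines, and is determined by, the \emph{straight} filtration $\Phi_t=\{\nu^t\ge0\}$. The straight filtrations form a subspace $\cM_\gamma=\bigsqcup_N\cM_N$ of $\cK_\gamma$. Each $\cM_N$ is nonempty. Indeed, if $s_j=a/b$, then $\pi^{-a}\gamma^b$ fixes a norm $\nu'$ on $V_j$, and we can take $\nu_j(v)=\min_{0\le i<b}(\nu'(\gamma^iv)-is_j)$.

\begin{lemma}\label{lem:heights}
\begin{itemize}
\item[(a)] If $\gamma\nu\le\nu$ and $h\in\cP$ satisfies $h(\nu)=\beta(\nu)$, then $\gamma$ fixes $h$.
\item[(b)] If $\gamma$ fixes $h$, there is a constant $\kappa_h$ such that
\[
\bar h(\Phi)=\int_0^1h(\Phi_t)\,dt+\kappa_h
\]
equals $h(\nu)$ whenever $\Phi$ comes from an axial norm $\nu$. The function $\bar h$ is affine on the simplices of $\cK_\gamma$, and $|\bar h(\Phi)-h(\Phi_t)|\le R$ for all $\Phi$ and $t$.
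\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:lip}, $(\gamma^{-1}h)(\nu)=h(\gamma\nu)\ge\beta(\nu)-m$. The subspaces attached to $h$ and $\gamma^{-1}h$ have equal dimension, so (T3) gives $\gamma^{-1}h=h$.

(b) The spaces $W_h,W_h'$ are $\gamma$-invariant, so they split along the $V_j$. Thus $h(\nu^t)$ is affine and periodic in $t$, hence constant. As a norm, $\Phi_t$ is $\lfloor\nu^t\rfloor$. The fractional part of $a-s_jt$ has mean value $1/2$ for $j\ge1$. We can therefore take
\[
\kappa_h=\tfrac12\dim(W_h\cap V_+)-\tfrac12a_h\dim\bigl(V_+/(W_h'\cap V_+)\bigr).
\]
We have $|\kappa_h|\le n/2$. For any filtration, $h(\Phi_t)$ is periodic and varies by at most $nm$, by \eqref{eq:lip}.
\end{proof}

Let $\cM_\gamma^+\subset\cM_\gamma$ be the set where $\bar h\ge0$ for some $\gamma$-fixed $h\in\cP$. By the lemma, its complement consists of the axes lying in $\B_\cP$.

The space $\cM_\gamma$ is the disjoint union of sets $\Omega_\cT$. Here $\cT$ runs over the $\gamma$-stable tubes with the above decomposition of $V$, and $\Omega_\cT$ is the set of axial norms in $|\cT|$ modulo shifts. If $\gamma$ shifts $M^j$ by $l_j$, a norm is axial exactly when $a_i^j-i/k_j$ has period $\gcd(k_j,l_j)$ in $i$. So $\Omega_\cT$ is an open convex polyhedron of dimension $\sum_j\gcd(k_j,l_j)-1$. In particular,
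\begin{equation}\label{eq:sign}
(-1)^{\dim\Omega_\cT}=(-1)^{k+1}(-1)^{\sum_j(k_j+1)l_j}.
\end{equation}

An open simplex of $\cK_\gamma$ meets at most one $\Omega_\cT$. The intersection is the bounded convex polyhedron obtained by prescribing the order of the jump times $a^j_i/s_j$. Also $\cM_\gamma$ is closed, being a retract of $\cK_\gamma$ (Section~\ref{s:metric}). Cutting along the zero sets of the $\bar h$ therefore makes $(\cM_\gamma,\cM_\gamma^+)$ a $\Lambda$-invariant polyhedral pair. By Lemma~\ref{lem:heights}, a point outside $\cM_\gamma^+$ has $\beta(\Phi_t)\le R$ for all $t$. So by (T2) there are finitely many orbits of cells outside $\cM_\gamma^+$, and they occur for only finitely many classes $[\gamma]$ with $|\gamma|\le m$.

\begin{proposition}\label{prop:axes}
Modulo $u^{m+1}$,
\[
\sum_{[\gamma],\,|\gamma|\le m}\chi(\cM_\gamma,\cM_\gamma^+)u^{|\gamma|}
\equiv\sum_{[\cT]}(-1)^{k(\cT)}\log\bigl(1-\epsilon(\cT)u^{l_A(\cT)}\bigr),
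\]
where $[\cT]$ runs over the orbits of closed tubes meeting $\B_\cP$.
\end{proposition}

\begin{proof}
Each $\gamma$-fixed height is affine on $|\cT|$, so $\Omega^-=\Omega_\cT\smallsetminus\cM_\gamma^+$ is open and convex in $\Omega_\cT$. It is nonempty exactly when $\cT$ meets $\B_\cP$. Indeed, let $\nu\in|\cT|$ lie over $\B_\cP$ and put $e=\prod k_j$. The average of $\nu,\gamma\nu,\dots,\gamma^{e-1}\nu$ in $|\cT|$ is axial, and every $\gamma$-fixed height has the same value there as at $\nu$.

Suppose that $\Omega^-\ne\emptyset$. The centralizer of $\gamma$ has finite index in $\tG_\cT$, so the stabilizer $\Lambda_\cT$ is finite exactly when $\cT$ is closed. If it is finite, then $\Omega^-$ is a finite union of open cells, which contribute $(-1)^{\dim\Omega_\cT}/|\Lambda_\cT|$. If it is infinite, it has a finite-index subgroup $\Z^b$, $b\ge1$, acting freely and properly by translations. The quotient of the convex set $\Omega^-$ by this subgroup is the product of a $b$-torus and a convex set. The contribution is then zero.

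Now fix a closed $\cT$ and $i\ge1$, and let $\Sigma$ be the kernel of $\tG_\cT\to\Z^c$. The elements $\gamma$ mapping to $i$ times the generator form a coset of $\Sigma$. A $\tG_\cT$-conjugacy class of size $e$ in this coset has $|\Lambda_\cT|=i|\Sigma|/e$. So the numbers $1/|\Lambda_\cT|$ add up to $1/i$. By \eqref{eq:sign}, the total contribution of $\cT$ is $(-1)^{k+1}\sum_i\epsilon(\cT)^iu^{il_A(\cT)}/i$.
\end{proof}

\subsection{The comparison theorem}
Call a $\gamma$-fixed height $h$ \emph{degenerate} if $W_h\subset V_0$. Since $h\circ\gamma=h$, the determinant of $\gamma$ on $V/W'_h$ is then a unit as well, so $V_+\subset W_h'$. Thus $W_h\ne W'_h$, the constant $\kappa_h$ vanishes, and $h$ is constant on the vertices of each $\cK_N$.

\begin{theorem}\label{thm:compare}
Let $\gamma$ be positive with $|\gamma|\le m$, and let $\cP$ have width $5R=10nm$.
\begin{itemize}
\item[(1)] We have $\chi(\cK_\gamma,\cK_\gamma^+)=\chi(\cM_\gamma,\cM_\gamma^+)$.
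\item[(2)] If no height is degenerate for $\gamma$, then $\chi(\cM_\gamma,\cM_\gamma^+)$ is unchanged when each $h$ is replaced by $h-c_h$, for $\Gamma$-invariant constants $0\le c_h\le R$.
\end{itemize}
\end{theorem}

\noindent\textbf{Completion of the proof.}
Propositions~\ref{prop:chains} and~\ref{prop:axes}, with part (1), give
\[
\bL_\cP\equiv\prod_{[\cT]}\bigl(1-\epsilon(\cT)u^{l_A(\cT)}\bigr)^{(-1)^{k(\cT)}}\pmod{u^{m+1}}.
\]
Separating the three kinds of tubes yields Theorem~\ref{main}(i).

If $\Gamma$ is of inner type, no height is degenerate. Apply part (2) repeatedly, increasing $S$ by at most $1/n$ each time. The contribution of every $\gamma$ with $|\gamma|\le m$ is then independent of $S$ beyond a bound depending only on $m$ and $\Gamma$. The kind of tube to which $\gamma$ contributes is determined by its eigenvalues. This proves (ii).

For (iii), take $\cP=\emptyset$. If $\cT$ is closed, then $\Omega_\cT=\Omega^-$ is a finite union of bounded cells. But $\Omega_\cT$ is unbounded when $c\ge2$. \qed

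\section{Technical proof of Theorem~\ref{thm:compare}}

There is a natural retraction of $\cK_\gamma$ onto $\cM_\gamma$, but it need not respect the truncation. We therefore first push cycles far into the cusps, where the retraction cannot bring them back. Fix $N$, and write $\cK=\cK_N$, $\cM=\cM_N$, with $\cK^+$, $\cM^+$ the corresponding subsets.

\subsection{A metric and a retraction}\label{s:metric}
Put
\[
d(\Phi,\Psi)=\inf\{s\ge0:\Phi\subset\Psi[s],\ \Psi\subset\Phi[s]\}.
\]
This is finite because $\gamma$ is topologically nilpotent on $V_+$. If $d(\Phi,\Psi)<\delta$, then $\Psi_t=\Phi_t$ whenever $t$ is farther than $\delta$ from the jumps of $\Phi$. So the barycentric coordinates differ by at most $2\delta$. Conversely, moving the jumps by at most $\delta$ moves a filtration by at most $\delta$. Hence $d$, taken modulo shifts, induces the topology of $\cK$.

Let $\Phi^\natural$ be the intersection of all straight filtrations in $\cM$ that contain $\Phi$. It is straight, since an infimum of axial norms that is bounded below is axial. The map $\Phi\mapsto\Phi^\natural$ is monotone and commutes with shifts, so it is a $1$-Lipschitz retraction onto $\cM$. In particular $d(\Phi,\Phi^\natural)\le2d(\Phi,\cM)$. The homotopy
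\begin{equation}\label{eq:retract}
\Phi+\Phi^\natural\bigl[-(1-\theta)d(\Phi,\Phi^\natural)\bigr],\qquad0\le\theta\le1,
\end{equation}
joins the identity to this retraction and fixes $\cM$. By \eqref{eq:lip}, it changes each $\bar h$ by at most $2nm\,d(\Phi,\cM)$.

\subsection{Pushing into a cusp}
If a degenerate height is nonnegative on $\cK$, then $\cK^+=\cK$ and $\cM^+=\cM$. In this case we put $\cU=\cK$, and there is nothing to compare. Assume until Section~\ref{s:euler} that all degenerate heights are negative on $\cK$.

Let $\cP'$ be the set of nondegenerate $\gamma$-fixed heights, and put
\[
\eta=\max_{h\in\cP'}\bar h,\qquad \cU=\{\eta\ge-R\}\subset\cK.
\]
If $\cP'$ is empty, then $\cU$, $\cK^+$ and $\cM^+$ are empty. Otherwise $\eta$ is locally a finite maximum, by (T1). Lemma~\ref{lem:heights} gives
\[
\{\eta\ge R\}\subset\cK^+\subset\cU,\qquad \cM^+=\cM\cap\{\eta\ge0\}.
\]
For $\Phi\in\cU$ it also gives $\beta(\Phi_0)\le\eta(\Phi)+R$. Since the width is $5R$, (T3) shows that
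\begin{equation}\label{eq:nested}
\text{the $W_h$ with $h\in\cP'$ and $\bar h(\Phi)\ge\eta(\Phi)-3R$ are strictly nested.}
\end{equation}

For a $\gamma$-invariant subspace $W$ and $s\ge0$, define the \emph{push}
\[
p_s\Phi=\Phi+(\Phi[s]\cap W).
\]
It is continuous in $s$, is $1$-Lipschitz in $\Phi$, and preserves $\cM$. It therefore preserves each set $\cN_b=\{d(\cdot,\cM)\le b\}$, $0\le b\le\infty$. Note that $\cN_0=\cM$ and $\cN_\infty=\cK$. Put $e_W=\val\det(\gamma|_W)$. The mean value of $[(p_s\Phi)_t:\Phi_t]$ is $se_W$. So \eqref{eq:lip} gives
\begin{equation}\label{eq:rate}
\bar h(p_s\Phi)\le\bar h(\Phi)+se_W,\quad\text{with equality if }W\subset W_h.
\end{equation}
If $W\subset W_h$, we also have $h((p_s\Phi)_t)\ge h(\Phi_t)$ for every $t$.

\begin{lemma}\label{lem:push}
Let $\cV$ be one of the sets
\[
\cK^+,\qquad\{\eta\ge z\}\ \ (z\ge0),\qquad
\Bigl\{\max_{h\in\cP'}(\bar h-c_h)\ge0\Bigr\}\ \ (0\le c_h\le R).
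\]
For $0\le b\le\infty$, the inclusion $\cV\cap\cN_b\subset\cU\cap\cN_b$ is a homology equivalence.
\end{lemma}

\begin{proof}
For $h\in\cP'$, let $O_h$ be the set of points of $\cU$ at which
\[
\bar h>\eta-3R,\qquad
\bar h'<\eta-2R\ \text{ for all $h'\in\cP'$ with }\dim W_{h'}<\dim W_h.
\]
These sets are open in $\cU$. They cover it: at a given point, choose $h$ with $\bar h\ge\eta-2R$ and $\dim W_h$ minimal. By Mayer--Vietoris, it suffices to prove the lemma after intersecting with a nonempty finite intersection $O=\bigcap_{h\in I}O_h$.

By \eqref{eq:nested} the spaces $W_h$, $h\in I$, are nested. We push along the smallest one, $W$. Here $e_W>0$ by nondegeneracy. For $\Phi\in O$, the definition of $O_h$ and \eqref{eq:nested} show that
\begin{equation}\label{eq:safe}
h'\in\cP',\quad\bar h'(\Phi)\ge\eta(\Phi)-2R\quad\Longrightarrow\quad W\subset W_{h'}.
\end{equation}
By \eqref{eq:rate}, the function $\eta$ and the $\bar h$ with $h\in I$ all increase at the exact rate $e_W$, and no other $\bar h'$ increases faster. So the push preserves $O$, and moves $O$ into $\cV$ for large $s$.

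It also preserves $\cV\cap O$. This is clear for $\{\eta\ge z\}$. For the third set, a height $h'$ attaining the maximum has $\bar h'\ge\eta-R$, so \eqref{eq:safe} applies to it. Finally let $\Phi\in\cK^+\cap O$ and $t\in\R$. Choose $h'$ with $h'(\Phi_t)=\beta(\Phi_t)\ge0$. By Lemma~\ref{lem:heights}, we have $h'\in\cP'$ and $\bar h'(\Phi)\ge\eta(\Phi)-2R$. So $W\subset W_{h'}$, and $h'((p_s\Phi)_t)\ge0$ for all $s$. Thus $p_s\Phi\in\cK^+$.

It follows that the pair $(O\cap\cN_b,\ \cV\cap O\cap\cN_b)$ has zero homology.
\end{proof}

\begin{lemma}\label{lem:MU}
The inclusion $\cM\cap\cU\subset\cU$ is a homology equivalence.
\end{lemma}

\begin{proof}
A relative cycle of $(\cU,\cM\cap\cU)$ lies in $\cN_b$ for some finite $b$. Put $\cV=\{\eta\ge2nmb\}$. By Lemma~\ref{lem:push} for $\cN_b$ and $\cN_0$, and the five lemma, the cycle is homologous to a relative cycle of $(\cV\cap\cN_b,\cV\cap\cM)$. The homotopy \eqref{eq:retract} moves the latter into $\cM$ without leaving $\cU$.
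\end{proof}

\subsection{Euler characteristics}\label{s:euler}
Let $\cU_\gamma$ be the union of the sets $\cU$ over all $N$. By \eqref{eq:retract} and the two lemmas, the $\Lambda$-equivariant inclusions
\[
(\cK_\gamma,\cK_\gamma^+)\longrightarrow(\cK_\gamma,\cU_\gamma)
\longleftarrow(\cM_\gamma,\cM_\gamma\cap\cU_\gamma)
\longleftarrow(\cM_\gamma,\cM_\gamma^+)
\]
are homology equivalences. The rational cellular chain complexes of the two outer pairs are bounded complexes of finitely generated projective $\mathbb Q\Lambda$-modules. Being quasi-isomorphic, they are chain homotopy equivalent.

Define the rank of such a module as the coefficient of $1\in\Lambda$ in the trace of an idempotent matrix representing it. The module spanned by the orbit of a cell $\sigma$ has rank $1/|\Lambda_\sigma|$. The alternating sum of ranks is invariant under chain homotopy equivalence, which proves (1).

Under the hypothesis of (2), the set $\cM_\gamma^+$ for the modified heights is cut out by the third set of Lemma~\ref{lem:push}. So the last inclusion remains a homology equivalence, and (2) follows in the same way. \qed

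\section{Congruence subgroups}\label{s:cong}

We now express $\bL=\lim\bL_S$ through automorphic forms. Let $\mathcal C$ be a smooth projective geometrically connected curve of genus $g$ over a finite field. Let $\infty$ be a closed point with local field $F$, and let $A$ be the ring of functions regular away from $\infty$.

Let $P$ be a projective $A$-module of rank $n\ge1$, and put $V=P\otimes F$. Let $\rho$ be a finite-dimensional complex representation of $\GL(P)$, trivial on the principal congruence subgroup of some level $\mathfrak n$. We let $H$ and $\zeta$ act on the $\rho$-valued functions on lattices that satisfy
\[
f(\gamma L)=\gamma f(L)\quad(\gamma\in\GL(P)),\qquad f(\pi L)=f(L).
\]
If $\rho$ is the permutation representation on the cosets of a congruence subgroup, these are the functions on $X$ for its image $\Gamma$ in $\PGL_n(F)$.

\subsection{The Hecke polynomial in a cusp}
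A lattice $L$ extends $P$ to a vector bundle on $\mathcal C$. Let $\lambda_1(L)\ge\dots\ge\lambda_n(L)$ be its Harder--Narasimhan slopes, divided by $\deg\infty$. They are increasing in $L$, and $\lambda_i(\pi L)=\lambda_i(L)-1$. For $0<r<n$ put $g_r=\lambda_r-\lambda_{r+1}$. The set
\[
Y^T=\{L:g_r(L)<T\text{ for all }r\}
\]
is finite modulo $\GL(P)\times\pi^\Z$. If Proposition~\ref{prop:trunc} is applied with the order $\End P$, the lattices in $\B_S$ form the set
\[
Y_S=\Bigl\{L:\sum_{i\le r}\lambda_i-\frac r{n-r}\sum_{i>r}\lambda_i<Sr\text{ for all }r\Bigr\}.
\]

Put $T_0=\max(1,2g+\deg\mathfrak n)$. Let $P_1\subset P$ be a summand of rank $r$, and put $P_2=P/P_1$ and $U=\Hom(P_2,P_1)$. A lattice $L$ induces lattices $L_1,L_2$, with bundles $\mathcal E_1,\mathcal E_2$. If $\lambda_{\min}(L_1)-\lambda_{\max}(L_2)\ge T_0-1$, Serre duality gives $H^1(\mathcal E_2^\vee\otimes\mathcal E_1(-\mathfrak n))=0$. This says that $\mathfrak nU$ acts transitively on the lattices inducing $(L_1,L_2)$. So $f(L)$ depends only on $(L_1,L_2)$, and lies in $\rho^U$.

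On the region $g_r\ge T_0$, take $P_1$ to be the Harder--Narasimhan step of rank $r$. The region splits according to the $\GL(P)$-orbit of $P_1$. On each part, our functions are the $\GL(P_1)\times\GL(P_2)$-equivariant $\rho^U$-valued functions of $(L_1,L_2)$, invariant under simultaneous multiplication by $\pi$.

Let $\pi L_1\subset L_1'\subset L_1$ and $\pi L_2\subset L_2'\subset L_2$ have colengths $i$ and $j$. Exactly $q^{i(n-r-j)}$ lattices between $\pi L$ and $L$ induce $(L_1',L_2')$. Since $\binom{i+j}2=\binom i2+\binom j2+ij$, we obtain on this region
\begin{equation}\label{eq:factor}
H=H_r^+H_r^-,
\end{equation}
where $H_r^-$ is the Hecke polynomial in $L_1$ evaluated at $q^{n-r}u$, and $H_r^+$ is the Hecke polynomial in $L_2$ evaluated at $u$. The two factors commute where $g_r\ge T_0+1$. We regard a matrix entry in row $L$ and column $L'$ as a step $L\to L'$. The steps of $H_r^-$ never increase $g_r$, and those of $H_r^+$ never decrease it.

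\subsection{Resonances}
A function $\varphi$ with coefficients in a $\C[u]$-module is \emph{$T$-outgoing} if, for every $r$, we have $H_r^-\varphi=0$ on the region $g_r\ge T$. A \emph{resonant state} is a function with coefficients in $\C(u)/\C[u]$ that satisfies $H\varphi=0$ and is $T$-outgoing for some $T\ge T_0$. The resonant states form a $\C[u]$-module $\mathcal R(\rho)$.

\begin{proposition}\label{prop:res}
For $T\ge T_0$, the series $Q(\rho,u)=\det(\zeta|_{Y^T})^{-1}$ is a polynomial in $u^n$ and is independent of $T$. The space $\mathcal R(\rho)$ is finite-dimensional, and the characteristic polynomial of $u$ on it is a constant multiple of $Q(\rho,u)$.
\end{proposition}

\begin{proof}
A function on $Y^T$ can be extended recursively: at $L\notin Y^T$, take the least $r$ with $g_r(L)\ge T$ and impose $\varphi(L)=((1-H_r^-)\varphi)(L)$. Each step preserves $\lambda_n$ and lowers $\sum_i(\lambda_i-\lambda_n)$ by at least $1$, so the recursion terminates. This defines an extension operator $\mathrm{Ext}$ with entries in $\C[u]$. Every $T$-outgoing function is the extension of its restriction to $Y^T$.

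Let $f$ be supported on $Y^T$. By \eqref{eq:factor}, $H_r^+H_r^-\zeta f=0$ on the region $g_r\ge T$. The operator $H_r^+$ is invertible over $\C[[u]]$ on that region, so $\zeta f$ is $T$-outgoing. Hence $\mathrm{Ext}=\zeta\circ(\zeta|_{Y^T})^{-1}$. It follows that $\mathrm{Ext}$ satisfies all the outgoing conditions, and that $H\circ\mathrm{Ext}$ is $(\zeta|_{Y^T})^{-1}$ extended by zero.

Thus $(\zeta|_{Y^T})^{-1}$ is a polynomial matrix, and the $T$-outgoing resonant states form its kernel over $\C(u)/\C[u]$. By the Smith normal form, this kernel is finite-dimensional and has the stated characteristic polynomial. Closed walks have degree divisible by $n$, so $Q$ is a polynomial in $u^n$, with constant term $1$.

It remains to show that a $T'$-outgoing resonant state $\varphi$, with $T'\ge T$, is $T$-outgoing. Put $\psi=H_r^-\varphi$ on the region $g_r\ge T$. Then $H_r^+\psi=0$. Where $g_s\ge T'$ for some $s>r$, the operator $H_s^-$ factors, as in \eqref{eq:factor}, into $H_r^-$ and a Hecke polynomial in the rank $s-r$ step of $L_2$. This second factor kills $\psi$ there.

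Each of these relations expresses $\psi(L_1,L_2)$ through values at pairs $(L_1,L_2')$ with $L_2'\subsetneq L_2$. Apply the first relation $j$ times, and then the others as long as possible; this terminates as before. We reach pairs with $[L_2:L_2']\ge j$ and all gaps of $L_2'$ less than $T'$. For large $j$ these have $g_r\ge T'$, where $\psi$ vanishes.
\end{proof}

An eigenvector of $u$ on $\mathcal R(\rho)$ has the form $f/(u-u_0)$, where $f$ is an outgoing solution of $H(u_0)f=0$. The operators $A_i$ commute with $H_r^-$ far out in the cusps, so they preserve $\mathcal R(\rho)$. Hence every root of $Q$ is a pole of the local factor $L(f,q^{(n-1)/2}u)$ of an outgoing Hecke eigenfunction $f$. Cusp forms have finite support, so they are outgoing. Therefore $Q$ is divisible by the determinant of $H$ on the cusp forms, which is the inverse of their $L$-function.

We write $Q(\rho,u)=\prod_{\alpha\in\mathrm{Res}(\rho)}(1-\alpha u^n)$, where $\mathrm{Res}(\rho)$ is a finite multiset.

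\subsection{The spectral formula}

\begin{theorem}\label{thm:spectral}
We have
\[
\lim_{S\to\infty}\det(H|_{Y_S})^{-1}
=\prod_{\mathcal F}\ \prod_{\rho_1\otimes\dots\otimes\rho_c}\ \prod_{\alpha_i\in\mathrm{Res}(\rho_i)}
\Bigl(1-q^{\sum_{i<j}n_in_j}\alpha_1\cdots\alpha_c\,u^n\Bigr)^{(-1)^c}.
\]
Here $\mathcal F$ runs over the $\GL(P)$-orbits of flags of summands of $P$, including the trivial flag, and $n_1,\dots,n_c$ are the ranks of the graded pieces. The second product runs, with multiplicity, over the irreducible constituents of the invariants of $\rho$ under the unipotent radical of the stabilizer of $\mathcal F$. All three products are finite.
\end{theorem}

\begin{proof}
There are finitely many orbits of flags because the class group of $A$ is finite. We work modulo $u^{m+1}$ and take $T>T_0+m+3$. We use the following consequence of the expansion of $\log\det$ in closed walks. If two matrices congruent to $1$ modulo $u$ differ only at certain vertices, the ratio of their determinants depends only on the entries within $m$ steps of those vertices.

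\smallskip
\noindent\emph{Step 1: changing the truncation.}
Let $Y_S\supset Y^T$. We claim that $\det(H|_{Y_S})\equiv\det(H|_{Y^T})$. Pass from $Y_S\cap Y^T$ to $Y_S$ by dropping the conditions $g_r<T$ one at a time. Dropping the $r$-th condition adds only lattices with $g_r\ge T$. Near them $H=H_r^-H_r^+$, so a step $L\to L'$ passes through the pair $(L_1',L_2)$. The slopes of this pair are $\lambda_i(L')$ for $i\le r$ and $\lambda_i(L)$ for $i>r$.

Every inequality defining our sets has the form $\sum c_i\lambda_i<\text{constant}$, where for some $s$ we have $c_i\ge0$ for $i\le s$ and $c_i\le0$ for $i>s$. Since $\lambda_i(L')\le\lambda_i(L)$, the sum at $(L_1',L_2)$ is at most its value at $L$ if $s\ge r$, and at most its value at $L'$ if $s\le r$. So each set contains $(L_1',L_2)$ whenever it contains $L$ and $L'$.

Near the added vertices, the restriction of $H$ to either set is therefore the product of the restrictions of $H_r^-$ and $H_r^+$. These restrictions have determinant $1$, since their nontrivial steps change $\frac1r\deg L_1-\frac1{n-r}\deg L_2$ strictly monotonically. This proves the claim.

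\smallskip
\noindent\emph{Step 2: Schur complements.}
For $0\le r<n$, define a matrix $J_r$ on the set $\{g_1,\dots,g_r<T\}$. It is obtained from $H$ by deleting the steps $L\to L'$ with $\lambda_s(L)-\lambda_{s+1}(L')\ge T$ for some $s\le r$. Thus $J_0=H$.

Let $r\ge1$. Where $g_r\ge T_0+1$, we have $J_{r-1}=J^-J^+=J^+J^-$. Here $J^+=H_r^+$, and $J^-$ is the matrix $J_{r-1}$ of the module $P_1$, evaluated at $q^{n-r}u$. Let $\Pi$ be the projection onto $g_r<T$, and put $\Pi'=1-\Pi$. Then $\Pi'J^+\Pi=0=\Pi J^-\Pi'$. So the three blocks of $J_{r-1}$ involving $\Pi'$ are
\[
(\Pi'J^+\Pi')(\Pi'J^-\Pi'),\quad
(\Pi J^+\Pi')(\Pi'J^-\Pi'),\quad
(\Pi'J^+\Pi')(\Pi'J^-\Pi).
\]
The Schur complement of the first block is therefore
\[
\Pi J_{r-1}\Pi-\Pi J^+\Pi'J^-\Pi=J_r.
\]
Hence $J_r^{-1}=\Pi J_{r-1}^{-1}\Pi$. By induction $J_{n-1}^{-1}=\zeta|_{Y^T}$, so $\det J_{n-1}=Q(\rho,u)$.

\smallskip
\noindent\emph{Step 3: a commutator.}
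Put $\Delta_r=\det(J_r|_{Y^T})$. Define $\ell_e(\rho)$ and $b_e(\rho)$ by
\[
-\log\Delta_0=\sum_{e\ge1}\ell_e(\rho)\frac{u^{ne}}e,\qquad
-\log Q=\sum_{e\ge1}b_e(\rho)\frac{u^{ne}}e.
\]
The matrices defining $\Delta_{r-1}$ and $\Delta_r$ differ only where $T-1\le g_r<T$. So we may compute their ratio on the set of all pairs $(L_1,L_2)$ whose internal gaps are less than $T$, with $g_r=\lambda_{\min}(L_1)-\lambda_{\max}(L_2)$. Restrict $J^+$ to this set, and put $a^\pm=\log J^\pm$ and $x^\pm=\Pi a^\pm\Pi$. By triangularity $\Pi J^\pm\Pi=\exp x^\pm$. The two matrices become $\exp(x^-)\exp(x^+)$ and $\exp(x^+)\exp(x^-)$.

Since $a^+$ and $a^-$ commute, $[x^-,x^+]=\Pi a^+\Pi'a^-\Pi$. This matrix has finite support in each degree. The higher commutators in the Baker--Campbell--Hausdorff formula therefore have trace zero, and
\[
\log(\Delta_{r-1}/\Delta_r)\equiv\tr(\Pi a^+\Pi'a^-\Pi).
\]

A diagonal term of this matrix moves $L_2$ to the $\GL(P_2)$-orbit of $\pi^eL_2$, and then $L_1$ to the $\GL(P_1)$-orbit of $\pi^eL_1$, for some $e\ge1$. The projections impose $g_r<T\le g_r+e$. For given homothety classes of $L_1$ and $L_2$, exactly $e$ relative scalings satisfy this condition. So a constituent $\rho_1\otimes\rho_2$ of $\rho^U$ contributes
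\[
\sum_e e\cdot\frac{q^{r(n-r)e}\,b_e(\rho_1)}e\cdot\frac{\ell_e(\rho_2)}e\,u^{ne}.
\]
Summing over $r$ gives, for $ne\le m$,
\[
\ell_e(\rho)=b_e(\rho)-\sum_{r=1}^{n-1}\ \sum_{[P_1]}\ \sum_{\rho_1\otimes\rho_2}
q^{r(n-r)e}\,b_e(\rho_1)\,\ell_e(\rho_2).
\]
Iterating this recursion and using $b_e(\rho)=\sum_{\alpha\in\mathrm{Res}(\rho)}\alpha^e$ proves the theorem.
\end{proof}

\section{Examples}

We evaluate the formula for the polynomial ring, and then show that the form of the Main Theorem cannot be simplified.

\subsection{The polynomial ring}
Let $P=\mathbb F_q[t]^n$ and let $\rho$ be trivial. Then $T_0=1$, and $Y^1$ is the single orbit of the trivial bundle. Let $\varphi=\mathrm{Ext}(1)$, and let $\varphi_r$ be its value at $\mathcal O^r\oplus\mathcal O(-1)^{n-r}$. Thus $\varphi_0=\varphi_n=1$. For $0<r<n$ the outgoing condition reads
\[
\sum_{j=0}^r(-1)^jq^{j(j-1)/2}\binom rj_{\!q}(q^{n-r}u)^j\varphi_{r-j}=0.
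\]
By the $q$-binomial theorem, its solution is $\varphi_r=(q^{n-1}u)^r$. For $r=n$ the same sum is the value of $H\varphi$ at the trivial bundle, which is $Q$. It would vanish if $\varphi_n$ were $(q^{n-1}u)^n$. Since $\varphi_n=1$, we get
\[
Q=1-q^{n(n-1)}u^n.
\]
There is one orbit of flags of each type, so Theorem~\ref{thm:spectral} gives \eqref{eq:P1}. The quotient $\Gamma\backslash\B$ is a sector, and $\Gamma\backslash\B_S$ is a bounded, convex, relatively open neighborhood of its apex. So $\chi_c=0$ and $E_S=1$.

\subsection{Cylinders are necessary}
Let $\Gamma=\PGL_3(\mathbb F_q[t])$. The element
\[
\gamma=t^{-1}\diag\Bigl(\begin{pmatrix}t&1\\1&0\end{pmatrix},1\Bigr)
\]
has eigenvalues of valuations $2,1,0$. Its centralizer in $\Gamma$ is virtually cyclic, by the unit theorem. So its apartment is a closed $2$-cylinder of length $3$. All closed cylinders have $\epsilon=1$ when $n=3$, so the cylinder factor is not $1$.

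We can compute this factor. Put $v=u^3$. By the orbit count used in Proposition~\ref{prop:axes}, our geodesic Euler products agree with the weighted ones of \cite{HK1,HK2}. Theorem~1.1 of each of those papers gives, after replacing $u$ by $-u$ in the second,
\begin{align*}
Z_1^\epsilon&=\frac{(1-q^4v)^2(1-q^4v^2)^2}{(1-q^3v)(1-q^6v)(1-q^3v^2)(1-q^6v^2)},\\
Z_2^\epsilon&=\frac{(1-q^4v^2)(1+q^2v)}{(1-q^3v^2)(1+q^3v)}.
\end{align*}
Formula \eqref{eq:P1} and the Main Theorem then yield
\[
\bL=\frac{(1-q^4v)^2}{(1-q^3v)(1-q^6v)},\qquad
Z_2^{\cyl}=\frac{Z_1^\epsilon}{Z_2^\epsilon\,\bL}=\frac{1-q^2v}{1-q^3v}.
\]

\subsection{Truncation is necessary}

\begin{proposition}
Let $\Gamma$ be a lattice in $\PGL_3(F)$. Then $\bL_S$ converges coefficientwise if and only if $\Gamma$ is of inner type.
\end{proposition}

\begin{proof}
Suppose that $\Gamma$ is not of inner type. Then $\mathbf G$ is the projective unitary group of the antidiagonal hermitian form over a quadratic extension $K'/K$, in which $\infty$ splits into $\infty_1,\infty_2$. Choose $a\in K'$ with divisor $j(\infty_2-\infty_1)$, $j>0$. After passing to a power, $\diag(a,\bar a/a,1/\bar a)$ lies in $\Gamma$. Multiplying its image at $\infty_1$ by $\pi^j$ gives an element of $\tG$ with diagonal entries of valuations $0,3j,0$.

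For every $i$, this element stabilizes the $1$-geodesic with $V_1=Fe_2$ and $N=\pi^{-i}\cO e_1\oplus\cO e_3$. The height attached to $Fe_1\subset Fe_1+Fe_2$ equals $i$ plus a constant on this geodesic. So these closed geodesics fall into infinitely many orbits.

Consider the coefficient of $u^{3j}$ in $\log\bL_S$. A degenerate height forces $\dim V_+=1$. By Theorem~\ref{thm:compare}, the classes with $\dim V_+\ge2$ therefore contribute a constant for large $S$. Those with $\dim V_+=1$ contribute only through $1$-geodesics, with positive sign, and each orbit found above eventually contributes at least $1/(3j)$. So the coefficient tends to $+\infty$. The converse is Theorem~\ref{main}(ii).
\end{proof}

\end{document}
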